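# Estimating the scaling function of an arbitrary multifractal process from one path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the scaling function $\zeta$ of a process which is only assumed to have stationary increments, to satisfy the stochastic scaling property, and to have moments of some positive and some negative order. We prove that $\zeta$ is determined by a single path, without any assumption of ergodicity or cascade structure, and we give an explicit estimator which is strongly consistent at every order. Estimators based on the structure function are inconsistent in this generality. We also study the minimax rates. With $N$ observations, the log-cumulant $\zeta^{(k)}(0)$ can be estimated at the rate $(\log N)^{-2^{-k}+o(1)}$ and no faster. The rate for $\zeta(q)$ lies between two negative powers of $\log\log N$.

## 1. Introduction

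Let $X=\{X(t),\,0\le t\le1\}$ be a process with stationary increments and $X(0)=0$. Following Mandelbrot, Fisher and Calvet [18], we call $X$ multifractal if, for every $\lambda\in(0,1)$,
$$\{X(\lambda t),\ 0\le t\le 1\}\stackrel{\rm law}{=}\{U_\lambda X(t),\ 0\le t\le1\},\qquad \mathbb E[U_\lambda^q]=\lambda^{\zeta(q)},\tag{1.1}$$
where $U_\lambda$ is positive and independent of $X$. The concave function $\zeta$ is the scaling function. It gives $\mathbb E[|X(t)|^q]=c(q)t^{\zeta(q)}$ whenever these moments are finite. Its derivatives $c_k=\zeta^{(k)}(0)$ are the log-cumulants, which are the quantities usually reported in applications (Delour, Muzy and Arneodo [11]).

The statistical problem is to recover $\zeta$ from the observations $X(j/N)$, $1\le j\le N$, where $N=2^n$. The standard estimators are built from the structure function $S_N(q)=\sum_{j=1}^N|X(j/N)-X((j-1)/N)|^q$:
$$\hat\zeta_N(q)=1-\frac{\log_2S_N(q)}{n},\qquad \tilde\zeta_N(q)=1+\log_2\frac{S_N(q)}{S_{2N}(q)} .$$
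For multiplicative cascades, Ossiander and Waymire [20] proved consistency up to a critical order $q_0$, beyond which $\hat\zeta_N$ has a linear limit. Bacry *et al.* [2] enlarged this range by letting the number of independent paths grow with $N$. In that mixed framework, Ludeña and Soulier [17] obtained central limit theorems with polynomial rates for the ratio estimator. Their results cover cascades, the multifractal random measures (MRM) of [4, 7], and multifractal random walks (MRW). Parametric methods for log-normal models are developed by Bacry, Kozhemyak and Muzy [3] and Zarhali, Bacry and Muzy [22]. Cont and Das [10] give a pathwise estimator of a single roughness index, under assumptions which multifractal paths need not satisfy.

Each of these results on $\zeta$ uses the independence built into a particular construction. The definition (1.1) provides no independence between different locations. It is a statement about the law of $X$, and it is not even clear that $\zeta$ is a property of the path.

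The purpose of this paper is to solve the estimation problem under (1.1) alone, for processes with moments of some positive and some negative order. We obtain three results.

1. One explicit estimator converges almost surely to $\zeta(q)$ for every such process and every $q$ in the interior of the domain of $\zeta$ (Theorem 2.3). In particular, different scaling functions give mutually singular laws.
2. There are continuous multifractal processes for which neither $\hat\zeta_N(q)$ nor $\tilde\zeta_N(q)$ is strongly consistent at any $q\in(0,2]$ (Proposition 3.3).
3. The minimax rate for $c_k$ is $(\log N)^{-2^{-k}+o(1)}$, and the minimax rate for $\zeta(q)$ lies between two negative powers of $\log\log N$ (Theorems 2.5 and 3.5).

Thus the scaling property suffices to identify $\zeta$, but polynomial rates of convergence require further assumptions.

Our starting point is that $\log|X(2^{-j})|$ is a random walk observed with additive noise, in the spirit of the Lamperti type correspondence of Grahovac [13]. The noise need not be mixing, nor independent of the walk. For $k=2$ our estimator is a realized kernel in the sense of Barndorff-Nielsen *et al.* [5], and the exponent $1/4$ is the one found by Gloter and Jacod [12] for volatility under measurement errors. We know of no precedent for the exponents $2^{-k}$ with $k\ge3$.

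For the lower bounds we combine signed cascades (Barral and Mandelbrot [8]), products of stationary processes (Mannersalo, Norros and Riedi [19]) and integration against fractional Brownian motion (Ludeña [16], Abry *et al.* [1]). The weights are produced by a buffer whose output conceals its input, an idea reminiscent of Burke's theorem [9] and of Kyle's insider [15].

Some questions remain open. Processes without negative moments, such as log-stable measures, are not covered. The two powers of $\log\log N$ do not match. The examples in the lower bounds are not increasing processes, so the minimax rate within the subclass of measures is not determined here.

Section 2 presents the estimator and the upper bounds. Section 3 constructs the examples and gives the lower bounds. The main proofs are in Section 4, and two auxiliary lemmas are in the Appendix.

## 2. General multifractal processes

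Write $U=U_{1/2}$ and $\varphi(z)=\mathbb E[U^z]$. For $0<a\le q^*$ and $B>0$, let $\mathcal C(a,q^*,B)$ be the class of multifractal processes such that
$$\mathbb E[|X(1)|^{a}]+\mathbb E[|X(1)|^{-a}]\le B,\qquad \varphi(-a)+\varphi(q^*)\le B .$$
We call $X$ *regular* if it belongs to one of these classes. In this section and in Section 4.1, $C$ and $c$ denote positive constants depending only on the class, on the tuning parameters and on the order being estimated.

Since $\mathbb E[e^{a|\log U|}]\le C$, we have $|\varphi-1|\le1/2$ on a fixed disc around $0$. Hence
$$\Phi(z):=\frac1{\varphi(z)}=2^{\zeta(z)}=\sum_{k\ge0}\beta_kz^k,\qquad \beta_0=1,\quad|\beta_k|\le C^k .$$

**Example 2.1.** The log-normal MRM has negative moments (see Barral and Jin [6]). It is therefore regular, and so are the associated MRW. In this section we use (1.1) only for $\lambda=1/2$ and never use the stationarity of the increments. The results therefore also apply to dyadic cascades with the same moment conditions.

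We read the data from fine to coarse scales. Define
$$Z_r=\log|X(2^{r-1-n})|-\log|X(2^{r-n})|,\qquad 1\le r\le n .$$

**Lemma 2.1.** *The vector $(Z_1,\dots,Z_n)$ can be realized on a filtered space $(\mathcal G_r)$ in the form*
$$Z_r=\xi_r+g_{r-1}-g_r,\tag{2.1}$$
*where $g_r$ and $\xi_r$ are adapted, $g_r$ has the law of $\log|X(1)|$, and $\xi_r$ has the law of $\log U$ and is independent of $\mathcal G_{r-1}$.*

*Proof.* We construct successively vectors $y^{(r)}=(y^{(r)}_j)_{0\le j\le r}$ with the law of $(\log|X(2^{-j})|)_{0\le j\le r}$. Given the first $r-1$ steps, draw $\xi_r$ independently and set $y_j^{(r)}=\xi_r+y^{(r-1)}_{j-1}$ for $1\le j\le r$. By (1.1), these coordinates have the required law. Then draw $g_r=y_0^{(r)}$ from its conditional law given them. Differences between existing coordinates are preserved at each step, so
$$y^{(n)}_{n-r+1}-y^{(n)}_{n-r}=y_1^{(r)}-y_0^{(r)}=\xi_r+g_{r-1}-g_r .\qquad\square$$

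By (2.1), the coefficients of the power series $e^{zg_r}\Phi(z)^re^{z(Z_1+\dots+Z_r)}$ are martingales. The factor $e^{zg_r}$ is not observed. It contaminates the coefficient of $z^k$ through the coefficients of lower order, which grow with $r$. We keep these under control by damping each of them at its own rate.

Fix $\tau>2$ and $\theta\in(0,1)$. For $n$ large, set
$$K=\Big\lfloor\frac{\theta\log\log n}{\log\tau}\Big\rfloor,\qquad m=\lfloor n/K\rfloor,\qquad L_j=m^{\tau^{-j}}\quad(0\le j\le K).$$
Then $\log L_K\ge c(\log n)^{1-\theta}$. We write $[P]_i$ for the coefficient of order $i$ of a power series $P$.

Put $\hat\beta_0=1$ and define $\hat\beta_1,\dots,\hat\beta_K$ successively. At stage $k$, let $\hat\Phi_k(z)=\sum_{j<k}\hat\beta_jz^j$ and
$$\mathcal D_kP=\sum_{i=1}^{k-1}\frac{[P]_i}{L_{k-i}}\,z^i .$$
Starting from $P_0=1$, compute modulo $z^{k+1}$
$$P_r=\hat\Phi_k\,e^{zZ_{(k-1)m+r}}P_{r-1}-\mathcal D_kP_{r-1}\quad(1\le r\le m),\qquad\text{and set}\quad \hat\beta_k=-\frac{[P_m]_k}{m}.\tag{2.2}$$
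These estimators use only the $n+1$ values $X(2^{-j})$. They are unchanged if the path is multiplied by a constant. The following result is proved in Section 4.1.

**Proposition 2.2.** *For $n$ large enough, uniformly over $\mathcal C(a,q^*,B)$, with probability at least $1-n^{-2}$,*
$$|\hat\beta_k-\beta_k|\le 1/L_k\qquad\text{for all }1\le k\le K .$$

*Consistency.* With $\delta=(\log K)^{-1/2}$, define
$$\zeta_N^*(q)=\log_2\sum_{k=0}^K\frac{\hat\beta_k\,q^k}{\Gamma(1+\delta k)} .$$
Here and below, an estimator is set to $0$ when its logarithm is undefined. The definition does not depend on $(a,q^*,B)$.

**Theorem 2.3.** *Let $X$ be any regular multifractal process. Almost surely, $\zeta^*_N(q)\to\zeta(q)$ for every $q$ in the interior of $\{q:\mathbb E[U^q]<\infty\}$.*

*Proof.* By the Borel–Cantelli lemma, the bounds of Proposition 2.2 hold almost surely for all large $n$. Replacing $\hat\beta_k$ by $\beta_k$ then changes the sum by at most $CK(1+|q|)^K/L_K$, which tends to $0$.

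For $k>K$ we have $\Gamma(1+\delta k)^{1/k}\ge(\delta K/e)^\delta$, and this bound tends to infinity. Since $|\beta_k|\le C^k$, the terms of order $k>K$ are negligible.

We conclude with Mittag-Leffler's theorem (Hardy [14], Sections 4.11 and 8.10). It states that if $\Phi=\sum\beta_kz^k$ extends analytically to a neighbourhood of the segment from $0$ to $q$, then $\sum_k\beta_kq^k/\Gamma(1+\delta k)\to\Phi(q)$ as $\delta\to0$. It applies because $\varphi$ is analytic near this segment and positive on it. $\square$

**Corollary 2.4.** *Two regular multifractal processes with different scaling functions have mutually singular laws.*

Indeed, the values of $\zeta$ near $0$ determine the law of $U$, and hence all of $\zeta$.

*Rates of convergence.* Let $\hat\Phi=\sum_{k\le K}\hat\beta_kz^k$, and let $\hat c_k$ be the $k$th derivative of $\log_2\hat\Phi$ at $0$. The function
$$\omega(z)=\sin\frac{\pi z}{2(a+q^*)}\Big/\sin\frac{\pi(z+2a)}{2(a+q^*)}$$
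maps the strip $-a<\operatorname{Re}z<q^*$ conformally onto the unit disc, and $\omega(0)=0$. Let $\check\varphi(q)$ be the value at $\omega(q)$ of the Taylor polynomial of degree $K$ of $(1/\hat\Phi)\circ\omega^{-1}$ at $0$. Set $\check\zeta_N(q)=-\log_2\check\varphi(q)$.

**Theorem 2.5.** *Let $\mathcal C=\mathcal C(a,q^*,B)$.*

*(i) If $k\ge1$ and $\gamma<2^{-k}$, then for $\tau$ close enough to $2$,*
$$\sup_{\mathcal C}\ \mathbb P\big(|\hat c_k-c_k|>(\log N)^{-\gamma}\big)\to0 .$$

*(ii) If $q\in(-a,q^*)\setminus\{0\}$ and $\gamma<\log_2(1/|\omega(q)|)$, then for $(\tau,\theta)$ close enough to $(2,1)$,*
$$\sup_{\mathcal C}\ \mathbb P\big(|\check\zeta_N(q)-\zeta(q)|>(\log\log N)^{-\gamma}\big)\to0 .$$

*Proof.* We work on the event of Proposition 2.2. Since $c_k$ is a polynomial in $\beta_1,\dots,\beta_k$, we have $|\hat c_k-c_k|\le Cm^{-\tau^{-k}}$. This proves (i).

For (ii), the function $1/\hat\Phi$ has the same Taylor coefficients up to order $K$ as
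$$1\Big/\Big(\Phi+\sum_{k\le K}(\hat\beta_k-\beta_k)z^k\Big),$$
which is within $C/L_K$ of $\varphi$ on a fixed disc. By Cauchy's estimates, $\check\varphi(q)$ is within $C^K/L_K$ of the value at $\omega(q)$ of the Taylor polynomial of $\varphi\circ\omega^{-1}$. The latter function is bounded by $B$ on the unit disc. Hence
$$|\check\varphi(q)-\varphi(q)|\le C^K/L_K+C|\omega(q)|^K\le C(\log n)^{-\theta\log(1/|\omega(q)|)/\log\tau}.$$
By Jensen's inequality, $\varphi(q)$ is bounded away from $0$ on the class, and (ii) follows. $\square$

## 3. Signed multifractal random walks

We first construct two sequences of the form (2.1) which are hard to distinguish, although their steps $\xi_r$ have different $k$th moments. We then build multifractal processes from them.

Let $G(x)=1/(2-x)$ be the generating function of the geometric law $(2^{-y-1})_{y\ge0}$. For integers $m\ge100$ and $1\le k\le m$, set
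$$G_\varepsilon(x)=G(x)\{1+\varepsilon(x-1)^k\},\qquad \varepsilon_*=\frac{4^{-k}\,m^{-2^{-k}}}{1200\log m}.$$

**Proposition 3.1.** *For each $\varepsilon\in\{0,\varepsilon_*\}$ there is a stationary sequence $(Z_r,g_r,\xi_r)_{r\in\mathbb Z}$ of nonnegative integers with the following properties.*

*(i) Relation (2.1) holds. The variable $\xi_r$ has generating function $G_\varepsilon$ and is independent of $(Z_s,g_s,\xi_s)_{s<r}$.*

*(ii) $\mathbb P(\xi_r=y)\le2^{-y}$ and $\mathbb P(g_r=y)\le 2^{-y}$ for all $y\ge0$.*

*(iii) If $1\le J\le m/100$, the laws of $(g_0,Z_0,Z_{-1},\dots,Z_{1-J})$ for the two values of $\varepsilon$ are at total variation distance at most $1/10$.*

Fix $q^*>0$. Choose $\kappa>0$ so small that $e^{\kappa q^*}\le3/2$ and $\mathbb E[e^{2\kappa(Y+1)}]\le9/8$ for every nonnegative integer variable $Y$ with $\mathbb P(Y=y)\le 2^{-y}$. Put $b=(1-e^{-2\kappa})/2$. In this section, in Sections 4.3 and 4.4 and in the Appendix, $C$ depends only on $\kappa$.

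Take the following independent objects:

- the sequence of Proposition 3.1;
- a Poisson process $0<t_1<t_2<\cdots$ of unit rate;
- a Poisson process $(y_l)$ of intensity $b$ on $[0,1]$, with i.i.d. marks $\xi_l'$ of generating function $G_\varepsilon$.

Define
$$w_i=e^{\kappa(Z_{1-i}+1)},\qquad s_i=e^{-t_i}\,\frac{1-w_i^{-2}}{2b},$$
so that $e^{-t_i}\le s_i\le e^{-t_i}/(2b)$.

Given these objects, let $\sigma_1,\sigma_2,\dots$ be independent random functions. The function $\sigma_i$ is constant on the cells of a uniformly shifted grid of mesh $s_i$, and its values on the cells are i.i.d. signs with mean $1/w_i$. Then $w_i\sigma_i$ has mean one. The mesh is chosen so that $\sigma_i$ changes sign at the rate $(1-w_i^{-2})/(2s_i)=be^{t_i}$, *whatever the value of $w_i$*.

Let $B_H$ be an independent fractional Brownian motion with $H=3/4$, and define
$$F_T(u)=e^{\kappa g_0}\prod_l\big\{e^{\kappa(\xi_l'+1)}\operatorname{sign}(u-y_l)\big\}\prod_{t_i\le T}w_i\sigma_i(u),\qquad X(t)=\lim_{T\to\infty}\int_0^tF_T\,dB_H .$$
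The modulus $|F_T|$ does not depend on $u$, and is at least $1$. If exactly $J$ of the $t_i$ are at most $T$, summing (2.1) gives
$$|F_T|=e^{\kappa g_{-J}}\prod_le^{\kappa(\xi'_l+1)}\prod_{i=1}^Je^{\kappa(\xi_{1-i}+1)}.\tag{3.1}$$

**Proposition 3.2.** *The limit exists in $L^2$ and has a continuous version. It is a multifractal process with scaling function*
$$\zeta_\varepsilon(q)=Hq+1-e^{\kappa q}G_\varepsilon(e^{\kappa q}),\qquad e^{\kappa q}<2 .\tag{3.2}$$
*There is $B_0$, depending only on $q^*$, such that $X\in\mathcal C(a,q^*,B_0)$ for all $a\le q^*\wedge\frac15$ and all $k,m,\varepsilon$.*

*The structure function.* In these processes, the fluctuations of $|F_T|$ across scales are common to all locations. They contribute to $\zeta$, but they are not averaged by a sum over locations.

**Proposition 3.3.** *For each of these processes and each $q\in(0,2]$, almost surely,*
$$\liminf_{n\to\infty}\hat\zeta_N(q)\ge q\zeta'(0)>\zeta(q),$$
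*and $\tilde\zeta_N(q)$ does not converge to $\zeta(q)$.*

*Proof.* Put $\mu=\kappa\mathbb E[\xi_0+1]$. Then $\zeta'(0)=H-\mu$ and $2\mu\le1/8$. By (3.1), Proposition 3.1(ii) and the law of large numbers, $\log|F_T|=\mu T+o(T)$ almost surely.

Let $\mathcal E$ be the $\sigma$-field defined in the Appendix. By (A.2), the second moment given $\mathcal E$ of each increment of length $1/N$ is at most $N^{-2(H-\mu)+o(1)}$. Jensen's inequality gives
$$\mathbb E[S_N(q)\mid\mathcal E]\le N^{1-q(H-\mu)+o(1)}.$$
Markov's inequality and the Borel–Cantelli lemma along $N=2^n$ yield the first inequality. The second one holds because (3.2) is strictly concave. Finally, the Cesàro means of $(\tilde\zeta_{2^n}(q))_n$ equal $\hat\zeta_N(q)+o(1)$. $\square$

*Lower bounds.* The next proposition shows that $N$ observations essentially reveal only $O(\log N)$ of the weights $w_i$.

**Proposition 3.4.** *Let $m=100\lceil200\log N\rceil$. For $N$ large enough and all $1\le k\le m$, the laws of $(X(j/N))_{1\le j\le N}$ for $\varepsilon=0$ and $\varepsilon=\varepsilon_*$ are at total variation distance at most $1/2$.*

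**Theorem 3.5.** *Let $\mathcal C=\mathcal C(a,q^*,B)$, with $a\le q^*\wedge\frac15$ and $B\ge B_0$. The infima below are over all estimators based on $(X(j/N))_{1\le j\le N}$.*

*(i) For each $k\ge1$ there is $c>0$ such that, for $N$ large,*
$$\inf_{\bar c}\ \sup_{\mathcal C}\ \mathbb P\Big(|\bar c-c_k|\ge c\,\frac{(\log N)^{-2^{-k}}}{\log\log N}\Big)\ge\frac14 .$$

*(ii) For each $q\in(-a,q^*)\setminus\{0\}$ there is $\gamma'<\infty$ such that, for $N$ large,*
$$\inf_{\bar\zeta}\ \sup_{\mathcal C}\ \mathbb P\big(|\bar\zeta-\zeta(q)|\ge(\log\log N)^{-\gamma'}\big)\ge\frac14 .$$

*Proof.* By Proposition 3.4 and Le Cam's two point argument, under one of the two laws any estimator makes an error of at least half the difference between the two targets, with probability at least $1/4$. By (3.2),
$$\zeta_0(q)-\zeta_{\varepsilon_*}(q)=\varepsilon_*\,e^{\kappa q}G(e^{\kappa q})(e^{\kappa q}-1)^k .$$
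The $k$th derivative of this difference at $0$ is $k!\kappa^k\varepsilon_*$. Since $m\asymp\log N$, this proves (i).

For (ii), take $k=\lceil\log_2\log m\rceil$, so that $m^{2^{-k}}\le e$. The difference is then at least $c_q^k/\log m$ in absolute value, for some $c_q>0$. This is bounded below by a negative power of $\log m$. $\square$

## 4. Proofs

### 4.1. Proof of Proposition 2.2

We use the representation (2.1) and put $\Lambda=(\log n)^{3K}$. The variables $g_r$ and $\xi_r$ have bounded exponential moments. For $n$ large, they are therefore all at most $(\log n)^2$ in absolute value, outside an event of probability $n^{-3}$. We discard this event.

We argue by induction on $k$, assuming that $|\hat\beta_j-\beta_j|\le1/L_j$ for $j<k$. Shift the time index so that the $k$th block is $1,\dots,m$. Write $\ell_i=L_{k-i}$ for $1\le i\le k$. Then $\ell_k=m$ and $\ell_{i-1}^2\le\ell_i$.

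Define $R_r=e^{zg_r}P_r$ modulo $z^{k+1}$, and write $R_{r,i}=[R_r]_i$. These variables are adapted, and $R_{r,0}=1$. By (2.1) and (2.2),
$$R_r=\hat\Phi_ke^{z\xi_r}R_{r-1}-e^{zg_r}\mathcal D_k\big(e^{-zg_{r-1}}R_{r-1}\big).$$
Set $\vartheta_i=1-1/\ell_i$ for $i<k$, and $\vartheta_k=1$. Taking the coefficient of $z^i$, for $1\le i\le k$, we get
$$R_{r,i}=\vartheta_iR_{r-1,i}-\beta_k\mathbf 1_{\{i=k\}}+M_{r,i}+E_{r,i},\qquad M_{r,i}=\big[(\Phi e^{z\xi_r}-1)R_{r-1}\big]_i .\tag{4.1}$$
The term $M_{r,i}$ involves only the $R_{r-1,j}$ with $j<i$. It is a martingale difference, because $\mathbb E[\Phi e^{z\xi_r}\mid\mathcal G_{r-1}]=1$ coefficientwise.

The remainder $E_{r,i}$ is a sum of $O(K^2)$ terms of the two following kinds, each multiplied by a factor at most $(\log n)^{2K}$ in absolute value.

- Terms $(\hat\beta_s-\beta_s)R_{r-1,j}$, with $1\le s<k$ and $j\le i-s$. Here $L_s\ge\ell_j$ if $j\ge1$, and $L_s\ge\ell_1$ if $j=0$.
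- Terms $R_{r-1,j}/\ell_s$, with $j\le s\le i$, $1\le s<k$ and $j<i$. Here $\ell_s\ge\ell_{j\vee1}$.

Consequently,
$$|E_{r,i}|\le\Lambda\Big(\frac1{\ell_1}+\max_{1\le j<i}\frac{|R_{r-1,j}|}{\ell_j}\Big).\tag{4.2}$$

Put $b_0=1$ and $b_i=(4\Lambda)^i\ell_i/\sqrt{\ell_1}$ for $i\ge1$. Let $\tilde M_{s,i}$ be $M_{s,i}$ multiplied by the predictable indicator of the event $\{|R_{s-1,j}|\le b_j\text{ for all }j<i\}$. For $p=\log n$, the exponential moments of $\xi_s$ give
$$\|\tilde M_{s,i}\|_p\le(Cp)^Kb_{i-1}.$$
For $r\le m$, both $\sum_{s\le r}\vartheta_i^{r-s}$ and $\sum_{s\le r}\vartheta_i^{2(r-s)}$ are at most $\ell_i$. Burkholder's inequality, whose constant is $O(p)$, and Minkowski's inequality yield
$$\Big\|\sum_{s\le r}\vartheta_i^{r-s}\tilde M_{s,i}\Big\|_p\le(Cp)^{K+1}\sqrt{\ell_i}\,b_{i-1}.$$
By Markov's inequality, outside an event of probability $e^{-4p}=n^{-4}$,
$$\Big|\sum_{s\le r}\vartheta_i^{r-s}\tilde M_{s,i}\Big|\le\Lambda\sqrt{\ell_i}\,b_{i-1}\le\frac{b_i}4 .\tag{4.3}$$
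The last inequality uses $\ell_{i-1}\le\sqrt{\ell_i}$ when $i\ge2$. These martingales are defined whether or not the induction hypothesis holds. We may therefore discard the exceptional events for all $r$, $i$ and $k$ at once. The total probability discarded is less than $n^{-2}$.

We now prove, by induction on $i$, that
$$\max_{0\le r\le m}\big|R_{r,i}+r\beta_k\mathbf 1_{\{i=k\}}\big|\le b_i .\tag{4.4}$$
If this holds for the smaller indices, then $\tilde M_{s,i}=M_{s,i}$. Solve the linear recursion (4.1). The initial value contributes at most $\Lambda\le b_i/4$. The martingale contributes at most $b_i/4$, by (4.3). By (4.2), the remainders contribute at most
$$2\Lambda(4\Lambda)^{i-1}\ell_i/\sqrt{\ell_1}=b_i/2 .$$
This proves (4.4).

Finally, $P_m=e^{-zg_m}R_m$, so $|[P_m]_k-R_{m,k}|\le\Lambda b_{k-1}\le b_k$. Since $\ell_1=L_k^\tau$, we obtain
$$|\hat\beta_k-\beta_k|\le\frac{2b_k}m=2(4\Lambda)^kL_k^{-\tau/2}.$$
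Now $\tau/2>1$, $\log L_k\ge c(\log n)^{1-\theta}$ and $\log(4\Lambda)^K=O((\log\log n)^3)$. The right-hand side is thus at most $1/L_k$ for $n$ large, uniformly in $k\le K$. This completes the induction. $\square$

### 4.2. Proof of Proposition 3.1

We first construct the joint weights of $g_r$ and $(Z_1,\dots,Z_r)$ relative to a reference law. We then realize them by a Markov chain.

For a real polynomial $v=\sum v_yx^y$, put
$$\|v\|^2=\sum_y9^yv_y^2,\qquad |v|_1=\sum_y2^y|v_y|.$$
The first norm is Hilbertian, the second is submultiplicative, and $|v|_1\le2\|v\|$. With $D=x-1$, we have $\|Dv\|\le4\|v\|$ and $|D|_1=3$. Moreover,
$$|[Gv]_y|\le2^{-y-1}|v|_1 .\tag{4.5}$$
Set $\eta=4^{-k}/100$ and $\ell_j=6m^{2^{-j}}\log m$ for $0\le j\le k$. Then $\varepsilon\le\eta/(2\ell_k)$ and $3^k\varepsilon\le1/100$. By (4.5), $G_\varepsilon$ is a probability generating function which satisfies the first bound in (ii).

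*The weights.* Under a reference law $\mathbb P_0$, let $Z_1,\dots,Z_m$ be i.i.d. with generating function $G$. The variables $e_r=2\cdot\mathbf 1_{\{Z_r=0\}}-1$ are then fair signs, and
$$\mathbb E_0\big[x^{Z_r}(e_r+D)\big]=1-G(x)+(x-1)G(x)=0 .\tag{4.6}$$
We define adapted polynomials $v_0(r),\dots,v_{k-1}(r)$, all equal to $0$ at $r=0$. Given their values at time $r$, set
$$u(r)=1+\sum_{j=0}^{k-1}D^jv_j(r),$$
$$d_{k-1}(r)=-\varepsilon u(r),\qquad d_j(r)=-\frac{v_{j+1}(r)}{\ell_{j+1}}\quad(0\le j\le k-2),\qquad d_{-1}(r)=0,$$
and then
$$v_j(r+1)=v_j(r)+d_{j-1}(r)+d_j(r)\,e_{r+1}.\tag{4.7}$$
Multiplying (4.7) by $D^j$ and summing over $j$ gives
$$u(r+1)=(1+\varepsilon D^k)\,u(r)+(e_{r+1}+D)\sum_{j=0}^{k-1}D^jd_j(r).$$
By (4.6), the series $h_r=G_\varepsilon u(r)$ therefore satisfy
$$\mathbb E_0\big[x^{Z_{r+1}}h_{r+1}\mid Z_1,\dots,Z_r\big]=G_\varepsilon h_r,\qquad h_0=G_\varepsilon .\tag{4.8}$$

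Let $\nu$ be the first time at which $\max_j\|v_j(r)\|>\eta$, with $\nu=m$ if this does not happen before time $m$. For $r<\nu$ we have $\|u(r)\|\le2$, hence $\|d_j(r)\|\le\eta/\ell_{j+1}$ for all $0\le j<k$. Thus $\|v_j(r)\|\le2\eta$ for $r\le\nu$. It follows that
$$|u(r)-1|_1\le\frac1{75},\qquad |(1+\varepsilon D^k)u(r)-1|_1\le\frac1{40}.$$
By (4.5),
$$\big|\,2^{y+1}[h_r]_y-1\,\big|\le1/40\qquad(y\ge0,\ r\le\nu).\tag{4.9}$$

By (4.7), $v_j(r)=\sum_{s\le r}\vartheta_j^{r-s}d_j(s-1)e_s$, where $\vartheta_0=1$ and $\vartheta_j=1-1/\ell_j$ for $j\ge1$. Insert the predictable indicator of $\{\nu\ge s\}$ in this sum. For $r\le m$, the squared bounds on its terms add up to at most
$$\ell_j\eta^2/\ell_{j+1}^2=\eta^2/(6\log m).$$
Pinelis [21], Theorem 3.5, states that a martingale in a Hilbert space, whose increments are bounded by constants $a_s$, exceeds $t$ in norm with probability at most $2\exp(-t^2/2\sum a_s^2)$. For $t=\eta$ this bound is $2m^{-3}$. A union bound over $j$ and $r$ gives
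$$\mathbb P_0(\nu<m)\le2/m .\tag{4.10}$$

*The chain.* We define a cycle with times $0,\dots,m+1$. It is driven by i.i.d. variables $\xi_r$ with generating function $G_\varepsilon$, and it starts from $g_{-1}=0$. The time $\nu$ and the series $h_r$ are the functions of $Z_1,Z_2,\dots$ defined above.

- At time $0$, set $Z_0=0$ and $g_0=\xi_0$.
- For $0\le r<\nu$, put $t=g_r+\xi_{r+1}$. Choose $Z_{r+1}=z\in\{0,\dots,t\}$ with probability
$$\frac{2^{-z-1}\,[h_{r+1}(Z_1,\dots,Z_r,z)]_{t-z}}{[G_\varepsilon h_r]_t},$$
and set $g_{r+1}=t-z$. These numbers are positive by (4.9), and they add up to one by (4.8).
- For $\nu\le r<m$, set $Z_{r+1}=\xi_{r+1}$ and $g_{r+1}=g_r$.
- At time $m+1$, set $Z_{m+1}=\xi_{m+1}+g_m$ and $g_{m+1}=0$.

Relation (2.1) holds at each step. By induction on $r$, for every $\mathbf z=(z_1,\dots,z_r)$ on which $\nu\ge r$,
$$\mathbb P\big((Z_1,\dots,Z_r)=\mathbf z,\ g_r=y\big)=\mathbb P_0(\mathbf z)\,[h_r(\mathbf z)]_y .\tag{4.11}$$
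Hence $\mathbb P(g_r=y)=\mathbb E_0[h_{r\wedge\nu}]_y\le2^{-y}$ for $r\le m$.

Concatenate independent cycles and shift the result by an independent uniform phase. This gives a stationary sequence which satisfies (i) and (ii).

If $\varepsilon=0$, then $u\equiv1$ and $\nu=m$, so (4.11) is a product of geometric laws. If $\varepsilon=\varepsilon_*$, then (4.9), (4.10) and (4.11) show that the law of $(Z_1,\dots,Z_r,g_r)$ is within $1/40+2/m$ of this product, for every $r\le m$. A given window of $J$ consecutive times falls within the times $1,\dots,m$ of one cycle, except with probability $(J+1)/(m+2)$. These three error terms add up to less than $1/10$, which proves (iii). $\square$

### 4.3. Proof of Proposition 3.2

By Lemma A.1, the limit exists in $L^2$ and $\mathbb E[(X(t)-X(s))^2]\le C|t-s|^{11/8}$. Kolmogorov's criterion gives a continuous version.

Let $I=[u,u+\lambda]\subset[0,1]$ with $\lambda=e^{-t}$, and let $J$ be the number of $t_i\le t$. For $i\le J$ we have $s_i\ge\lambda$, so $\sigma_i$ changes sign at most once in $I$. Given $\mathcal E$, such a change occurs with probability $b\lambda e^{t_i}$, at a uniform position, independently for different $i$. This conditional law does not involve the sequence of Proposition 3.1.

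Attach the mark $\xi_{1-i}$ to the index $i\le J$. By Proposition 3.1(i), given the $t_i$, these marks are i.i.d. and independent of $(g_{-J},Z_{-J},Z_{-J-1},\dots)$. By stationarity, the latter sequence has the law of $(g_0,Z_0,Z_{-1},\dots)$.

The indices $i\le J$ and the points $y_l$ thus form a Poisson family of total mean $t+b$, with i.i.d. marks. Split it into two independent Poisson families.

- The members which produce a change of sign in $I$ have uniform positions in $I$. Their mean number is $b\lambda+\int_0^tb\lambda e^s\,ds=b$.
- The other members have mean number $t$. Let $V_\lambda$ be the product of $e^{\kappa(\xi+1)}$ over their marks $\xi$.

After rescaling $I$ to $[0,1]$, the first family has the law of $(y_l,\xi'_l)$. The factors of index $i>J$ have the law of the original factors, with $t_i$ replaced by $t_i-t$. By (3.1), for $T\ge t$,
$$F_T(u+\lambda\,\cdot)=\pm V_\lambda F'_{T-t}(\cdot)\quad\text{on }[0,1],$$
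where $F'$ has the law of $F$ and is independent of $V_\lambda$.

The conditional law of $\int F_T\,dB_H$ is unchanged if $F_T$ is replaced by $-F_T$, so the random sign plays no role. Using the self-similarity and the stationary increments of $B_H$, and letting $T\to\infty$, we obtain
$$\{X(u+\lambda s)-X(u),\ 0\le s\le1\}\stackrel{\rm law}=\{\lambda^HV_\lambda X(s),\ 0\le s\le 1\}.$$
The right-hand side does not depend on $u$. Hence $X$ has stationary increments and satisfies (1.1) with $U_\lambda=\lambda^HV_\lambda$. Formula (3.2) follows from
$$\mathbb E[V_\lambda^q]=\exp\big\{t\big(e^{\kappa q}G_\varepsilon(e^{\kappa q})-1\big)\big\}.$$

It remains to check the moment bounds. We have $U\ge2^{-H}$, and $\varphi(q^*)$ is bounded because $e^{\kappa q^*}\le3/2$. Also $\mathbb E[X(1)^2]\le C$. Finally, $X(1)$ is conditionally centred Gaussian, with a variance $\Sigma_1$ that satisfies $\mathbb P(\Sigma_1<e^{-5T}/C)\le Ce^{-T}$ by Lemma A.2. Therefore $\mathbb E[\Sigma_1^{-1/10}]\le C$ and $\mathbb E[|X(1)|^{-1/5}]\le C$. $\square$

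### 4.4. Proof of Proposition 3.4

Let $T=100\log N$ and $X_T(t)=\int_0^tF_T\,dB_H$. Denote by $\Sigma_N$ and $\Sigma_N^T$ the conditional covariance matrices, given $F$, of the $N$ increments of $X$ and of $X_T$.

By Lemma A.1 and the Cauchy–Schwarz inequality, their Hilbert–Schmidt distance satisfies
$$\mathbb E\|\Sigma_N-\Sigma_N^T\|_{\rm HS}\le CN^2e^{-3T/16}=CN^{-16.75}.$$
Lemma A.2, applied with $3\log N$ in place of $T$, shows that the smallest eigenvalue of $\Sigma_N$ is at least $N^{-15}/C$ with probability $1-O(1/N)$. Hence
$$\big\|\Sigma_N^{-1/2}\Sigma_N^T\Sigma_N^{-1/2}-\mathrm{Id}\big\|_{\rm HS}\to0$$
in probability. The Kullback–Leibler divergence between the two conditional Gaussian laws then tends to $0$ in probability, and so does their total variation distance. We may therefore replace $X$ by $X_T$, at a cost $o(1)$ which is uniform in $k$ and $\varepsilon$.

Let $J=\lceil2T\rceil=m/100$. With probability $1-o(1)$, at most $J$ of the $t_i$ lie below $T$. On this event, $X_T$ is obtained from $(g_0,Z_0,\dots,Z_{1-J})$ and the marked points $(y_l,\xi'_l)$ by a Markov kernel which does not depend on $\varepsilon$.

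By Proposition 3.1(iii), the first vector contributes at most $1/10$ to the total variation distance. By (4.5), the marks contribute at most $b\,3^k\varepsilon_*\le1/100$. $\square$

## Appendix: Additional lemmas

Let $\mathcal E$ be the $\sigma$-field generated by all the objects of Section 3 except the $\sigma_i$ and $B_H$. For a bounded function $f$ on $[0,1]$, write
$$\|f\|_H^2=\operatorname{var}\Big(\int f\,dB_H\Big)=\frac38\iint\frac{f(u)f(v)}{|u-v|^{1/2}}\,du\,dv=c_H\int|\hat f(y)|^2|y|^{-1/2}\,dy .\tag{A.1}$$
Put $t(r)=\log(1/(2b|r|))$ for $0<|r|\le1$.

**Lemma A.1.** *For all $T'\ge T\ge0$ and $u\ne v$,*
$$\big|\mathbb E[F_T(u)F_T(v)\mid\mathcal E]\big|\le|F_{t(u-v)}|^2,\qquad \mathbb E[|F_T|^2]\le Ce^{T/8}.\tag{A.2}$$
*For every interval $I\subset[0,1]$,*
$$\mathbb E\|F_T\mathbf 1_I\|_H^2\le C|I|^{11/8},\qquad \mathbb E\|(F_{T'}-F_T)\mathbf 1_I\|_H^2\le Ce^{-3T/8}.$$

*Proof.* Given $\mathcal E$, the factors $w_i\sigma_i$ are independent, have mean one, and satisfy
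$$C_i(u-v):=\mathbb E[w_i^2\sigma_i(u)\sigma_i(v)\mid\mathcal E]=1+(w_i^2-1)(1-|u-v|/s_i)_+ .$$
This lies in $[1,w_i^2]$, and it equals $1$ when $t_i\ge t(u-v)$. The first bound in (A.2) follows. By (3.1) and the choice of $\kappa$, we have $\mathbb E[|F_T|^2]\le\frac98e^{(b+T)/8}$, which is the second bound.

In particular, $\mathbb E[|F_{t(r)}|^2]\le C|r|^{-1/8}$. Inserting this in (A.1) gives the bound on $\mathbb E\|F_T\mathbf 1_I\|_H^2$.

The conditional expectation of $(F_{T'}-F_T)(u)\,(F_{T'}-F_T)(v)$ equals
$$F_0(u)F_0(v)\Big(\prod_{t_i\le T'}C_i(u-v)-\prod_{t_i\le T}C_i(u-v)\Big).$$
It vanishes if $|u-v|\ge e^{-T}/(2b)$, and it is always at most $|F_{t(u-v)}|^2$ in absolute value. Integrating $|r|^{-5/8}$ over $|r|\le e^{-T}/(2b)$ gives the last bound. $\square$

**Lemma A.2.** *If $N\ge1$ and $e^T\ge N^2$, the smallest eigenvalue of $\Sigma_N$ is at least $e^{-5T}/C$ with probability at least $1-CN^2e^{-T}$.*

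*Proof.* Let $\Delta_j=((j-1)/N,j/N]$, and define
$$m_j=\lim_{T'\to\infty}\int_{\Delta_j}\prod_{T<t_i\le T'}w_i\sigma_i(u)\,du .$$
The integrals form a martingale in $T'$, with mean $1/N$. By stationarity and (A.2),
$$\mathbb E\prod_{T<t_i\le T+s}w_i^2\le\mathbb E[|F_s|^2]\le Ce^{s/8}.$$
The computation of Lemma A.1 then bounds the variance of the martingale by
$$\frac CN\int_{|r|\le e^{-T}/(2b)}\big(e^{-T}/|r|\big)^{1/8}dr\le\frac{Ce^{-T}}N .$$
The limit therefore exists. By Chebyshev's inequality, all the $m_j$ are at least $1/(2N)$, outside an event of probability $CN^2e^{-T}$.

The number of sign changes of $F_T$ in $[0,1]$ has mean at most $be^T$. It is thus at most $e^{2T}$, outside an event of probability $e^{-T}$. We work outside these two events.

Let $\mathbf x\in\mathbb R^N$ be a unit vector. Put $f=\sum_jx_j\mathbf 1_{\Delta_j}$ and $\chi=f\operatorname{sign}F_T$. The function $\chi$ is bounded by $1$, is supported in $[0,1]$, and has at most $3e^{2T}$ jumps. Hence $|\hat\chi(y)|\le\min(1,6e^{2T}/|y|)$, and
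$$\int|\hat\chi(y)|^2|y|^{1/2}\,dy\le Ce^{4T}.$$
By Parseval's identity, the Cauchy–Schwarz inequality and (A.1),
$$\Big(\int fF_{T'}\,\chi\Big)^2\le Ce^{4T}\,\|fF_{T'}\|_H^2 .$$
Let $T'\to\infty$ along a subsequence for which the conditional covariance matrices converge almost surely. The integral on the left tends to $|F_T|\sum_jx_j^2m_j\ge1/(2N)$, and $\|fF_{T'}\|_H^2$ tends to $\mathbf x^\top\Sigma_N\mathbf x$. Thus
$$\mathbf x^\top\Sigma_N\mathbf x\ge\frac{e^{-4T}}{CN^2}\ge\frac{e^{-5T}}C .\qquad\square$$
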